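\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,mathtools,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Can}{{}^{\omega}2}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\Nbhd}{\boldsymbol{N}}
\newcommand{\conc}{{}^\smallfrown}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lh}{lh}

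\title{The topological types of the sets of Lebesgue density points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A measurable set is $\T$-regular if it coincides with the set of its points of density $1$. Andretta and Camerlo showed that in the Cantor space such sets occur in every Wadge degree contained in $\bPi^0_3$. We determine exactly which sets can be carried onto a $\T$-regular set by a homeomorphism of the ambient space, both in the Cantor space and in $\R^d$ for every $d\geq1$. The answer consists of four topological conditions. We also determine when the image can be taken to be the set of density points of an open set, or of a closed set. The theorem on Wadge degrees is a short corollary. As another consequence, the nonempty $\T$-regular subsets of the Cantor space with empty interior are, up to a homeomorphism of the space, exactly the copies of $\Q^\omega$.
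\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be either the Cantor space $\Can$ with the coin-tossing measure, or $\R^d$ with the Lebesgue measure, $d\geq1$. In both cases $\mu$ denotes the measure and $Q(x,r)$ the closed ball of center $x$ and radius $r$. The set of \textbf{density points} of a measurable $A\subseteq M$ is
\[
\Phi(A)=\Bigl\{x\in M\Bigm|\lim_{r\to0}\frac{\mu(A\cap Q(x,r))}{\mu(Q(x,r))}=1\Bigr\}.
\]
By the Lebesgue Density Theorem, $A$ and $\Phi(A)$ differ by a null set. Hence the sets of the form $\Phi(A)$ are the solutions of $X=\Phi(X)$. They are the regular open sets of the density topology $\T$, and following~\cite{AC13} we call them \textbf{$\T$-regular}.

Every $\T$-regular set is $\bPi^0_3$, that is $\mathbf F_{\sigma\delta}$. Andretta and Camerlo~\cite[Theorem 1.5]{AC13} proved that in $\Can$ there is no further restriction on the complexity: each Wadge degree contained in $\bPi^0_3$ has a member of the form $\Phi(U)=\Phi(C)$, with $U$ open and $C$ closed. On the real line, Carotenuto~\cite{Car17} constructed $\T$-regular sets which are true $\bSigma^0_2$, true $\bPi^0_2$, and true $\bPi^0_3$. The later papers~\cite{ACC19,AC19} study the exceptional points and the range of the density function.

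These results produce \emph{some} $\T$-regular set of a given complexity. Here we start from a given set, and ask whether that very set becomes $\T$-regular after a change of coordinates. Call $X\subseteq M$ \textbf{regularizable} if $h(X)$ is $\T$-regular for some homeomorphism $h$ of $M$ onto itself.

To state the answer for all spaces at once, let a \textbf{domain} be a nonempty open set, which is required to be connected when $M=\R^d$. A \textbf{component} of an open set is a maximal domain contained in it. Thus in $\Can$ a nonempty open set is its own only component. We write $\neg X$ for $M\setminus X$.

\begin{definition}
A closed set $E\subseteq M$ is \textbf{thin} for $X$ if for every domain $D$ meeting $E$
\begin{enumerate}[label=(T\arabic*)]
\item $D\not\subseteq X\cup E$, and
\item every component of $D\setminus E$ meets $X$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:main}
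A set $X\subseteq M$ is regularizable if and only if the following hold:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $X\in\bPi^0_3$;
\item $\neg X$ has no isolated points;
\item $X\setminus\Int X$ is covered by countably many sets which are thin for $X$;
\item if $O$ is open, and $X\cap O$ is nonempty and has empty interior, then $X\cap O\notin\bSigma^0_3$.
\end{enumerate}
\end{theorem}

In $\Can$ a closed set is thin just in case it is a nowhere dense subset of both $\Cl X$ and $\Cl\neg X$, so (c) says that $X\setminus\Int X$ is meager in each of these two closures. In $\R$, given (T1), condition (T2) says that $X$ accumulates to each point of $E$ from both sides. None of (a)--(d) can be dropped (Example~\ref{xmp:independent}). The necessity of (d) in $\Can$ follows from~\cite[Theorem 1.3]{AC13}; we give a different argument, which also covers $\R^d$.

The homeomorphism can be chosen to have further properties.

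\begin{theorem}\label{th:open}
Let $X$ be regularizable and let $\varepsilon>0$. There is a homeomorphism $h$ of $M$, moving no point by more than $\varepsilon$, such that $X^*=h(X)$ is $\T$-regular and
\begin{enumerate}[label={\upshape(\roman*)}]
\item if $\Int X$ is dense in $X$, then $X^*\setminus\Int X^*$ is null, so $X^*=\Phi(\Int X^*)$;
\item if $\Int\neg X$ is dense in $\neg X$, then $\Cl X^*\setminus X^*$ is null, so $X^*=\Phi(\Cl X^*)$.
\end{enumerate}
The hypothesis of {\upshape(i)}, respectively {\upshape(ii)}, is necessary for some homeomorphism to carry $X$ onto the set of density points of an open, respectively closed, set.
\end{theorem}

The main theorem of~\cite{AC13} follows, without any analysis of the Wadge hierarchy.

\begin{corollary}\label{cor:wadge}
A set $X\subseteq\Can$ is carried by a homeomorphism of $\Can$ onto a set of the form $\Phi(U)=\Phi(C)$, with $U$ open and $C$ closed, if and only if $X\in\bPi^0_3$, $\Int X$ is dense in $X$, and $\Int\neg X$ is dense in $\neg X$. Every Wadge degree contained in $\bPi^0_3$ has such a member.
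\end{corollary}

Among the sets with empty interior only one topological type occurs.

\begin{corollary}\label{cor:Q}
A nonempty $X\subseteq\Can$ with empty interior is regularizable if and only if it is homeomorphic to $\Q^\omega$.
\end{corollary}

In Euclidean spaces we obtain the following extension of the examples of~\cite{Car17}.

\begin{corollary}\label{cor:euclid}
For every $d\geq1$ and every $\bPi^0_3$ set $A\subseteq\Can$ there are an embedding $e\colon\Can\to\R^d$ and an open set $O$ disjoint from its range, such that $O\cup e(A)$ is $\T$-regular and has null frontier. In particular every class $D_\xi(\bSigma^0_2)$, $1\leq\xi<\omega_1$, of the difference hierarchy, and every dual class, has a complete set which is a $\T$-regular subset of $\R^d$.
\end{corollary}

Improving metric behavior by a homeomorphism is a classical theme. Maximoff's theorem (see~\cite{Pre79}) makes a Darboux function of the first Baire class approximately continuous, and Gorman~\cite{Gor66} transforms sets which are locally of size continuum into sets which are locally of positive measure. In our problem density $1$ must hold on $X$ and must also fail at \emph{every} point outside $X$. A related exact realization result, for null $\bSigma^0_3$ sets as divergence sets of martingales, is due to Lecomte and Zelen\'y~\cite{LZ}. We borrow several known devices: the Hahn--Sierpi\'nski description of $\bPi^0_3$ sets by sequences of functions, the squeezing of nowhere dense sets as in Oxtoby and Ulam~\cite{OU38}, Harrington's trick for making a reduction injective (see~\cite{Ste80}), and the filling of the complement of a closed set in the style of the Lusin--Menchoff theorem.

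\subsection*{Plan of the paper}
Sections~\ref{sec:notation} and~\ref{sec:easy} fix the notation and collect some standard tools. The necessity of (a)--(d) is proved in Section~\ref{sec:necessary}. For sufficiency we freeze larger and larger closed sets, on which the density of $X$ is already correct whatever happens elsewhere. Section~\ref{sec:blocks} constructs compact sets of this kind having large measure, and Section~\ref{sec:thin} shows how to absorb a thin set. Theorems~\ref{th:main} and~\ref{th:open} are proved in Section~\ref{sec:proof}, and the corollaries in Section~\ref{sec:consequences}.

\section{Notation}\label{sec:notation}

Our reference for descriptive set theory is~\cite{Kec95}. The distance between two points of $M$ is written $|x-y|$. On $\R^d$ it comes from the maximum norm, a choice which does not affect $\Phi$. On $\Can$ it is $2^{-n}$, where $n$ is least with $x(n)\neq y(n)$. We put $\dist(x,\emptyset)=\infty$.

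Closed balls are called \textbf{cubes}. In $\Can$ they are the sets $\Nbhd_s$ of all extensions of a finite sequence $s$. Between any two cubes there is a \textbf{canonical similarity}: a map $x\mapsto\lambda x+w$ with $\lambda>0$ in $\R^d$, and the map $s\conc x\mapsto t\conc x$ in $\Can$. The number $v(r)=\mu(Q(x,r))$ does not depend on $x$, and
\[
v(2r)\leq\kappa\,v(r),
\]
where $\kappa=2^d$ for $\R^d$ and $\kappa=2$ for $\Can$. A set $A$ has \textbf{positive upper density} at $x$ if $\limsup_{r\to0}\mu(A\cap Q(x,r))/v(r)>0$. In that case $x\notin\Phi(\neg A)$.

We use the Hardy--Littlewood inequality: there is $C_0\geq1$ such that, for measurable $B$ and $\lambda>0$,
\begin{equation}\label{eq:HL}
\mu\{x\mid\exists r\ \mu(B\cap Q(x,r))>\lambda v(r)\}\leq C_0\,\mu(B)/\lambda .
\end{equation}
We also use that for $d\geq2$ a domain of $\R^d$ stays connected when a compact zero-dimensional set is removed~\cite[Chapter IV]{HW41}.

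\section{Easy facts}\label{sec:easy}

\subsection{Two facts on $\bPi^0_3$ sets}

\begin{lemma}\label{lem:gauge}
If $X\in\bPi^0_3$, there are continuous $g_m\colon M\to(0,1]$, $m\geq1$, such that $x\in X$ if and only if $g_m(x)\to0$.
\end{lemma}

\begin{proof}
Write $\neg X=\bigcup_k\bigcap_jO_{k,j}$ with $O_{k,j}$ open and decreasing in $j$. Let $\varphi\colon\R\to[0,1]$ be continuous, equal to $1$ on $[1/2,1]$ and to $0$ outside $(1/4,2)$. For $k,j,i\in\omega$ put
\[
u_{k,j,i}(x)=2^{-k}\varphi\bigl(2^i\min\{1,\dist(x,\neg O_{k,j})\}\bigr).
\]
If $x\notin O_{k,j}$ this vanishes for all $i$. If $x\in O_{k,j}$ it equals $2^{-k}$ for some $i$, and it is nonzero for finitely many $i$. Enumerate these functions as $(u_m)_{m\geq1}$ and let $g_m=\max\{u_m,2^{-m}\}$.
\end{proof}

\begin{lemma}\label{lem:wadge}
Let $O\subseteq M$ be open and $X\cap O\in\bPi^0_3\setminus\bSigma^0_3$. Then every $\bPi^0_3$ subset of a zero-dimensional Polish space is the preimage of $X$ under a continuous map into $O$.
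\end{lemma}

\begin{proof}
When $O$ is zero-dimensional this is Wadge's theorem~\cite[Theorem 22.10]{Kec95}. The space $\R^d$ is a countable union of zero-dimensional $\mathbf G_\delta$ sets, namely the products whose factors are rational singletons or the set of irrationals. For one such $G$ the set $X\cap O\cap G$ is not $\bSigma^0_3$ in $O\cap G$, and Wadge's theorem applies there.
\end{proof}

\subsection{Moves}
A \textbf{move in} an open set $D$ is a homeomorphism of $M$ which is the identity outside $D$. If $\U$ is an open cover of $D$, a move $\psi$ in $D$ is \textbf{$\U$-small} if for each $y\in D$ some member of $\U$ contains both $y$ and $\psi(y)$. Moves will be combined in two ways.

\emph{Gluing.} Let $\psi_i$ be a move in $D_i$, where the $D_i$ are pairwise disjoint. Suppose that for each $\varepsilon>0$ the $D_i$ of diameter greater than $\varepsilon$ form a locally finite family in $M$. Then the $\psi_i$ together define a move in $\bigcup_iD_i$, since this map and its inverse are locally uniform limits of finite compositions.

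\emph{Limits.} Let $H_k=\psi_{k-1}\circ\dots\circ\psi_0$, and suppose that
\begin{equation}\label{eq:limit}
\sum_k\sup_y|\psi_k(y)-y|<\infty,\qquad
\sum_k\sup_y|H_k^{-1}(\psi_k(y))-H_k^{-1}(y)|<\infty .
\end{equation}
Then both $(H_k)_k$ and $(H_k^{-1})_k$ converge uniformly, so $\lim_kH_k$ is a homeomorphism of $M$.

\begin{lemma}\label{lem:move}
Let $P_1,\dots,P_k$ and $Q_1,\dots,Q_k$ be two lists of pairwise disjoint cubes in a domain $D$, neither of which covers $D$. If $M=\R$, assume that both are listed from left to right. Then some move in $D$ maps each $P_i$ onto $Q_i$ by the canonical similarity.
\end{lemma}

\begin{proof}
In $\R$ use a piecewise linear map. In $\Can$ choose a clopen subset of $D$ properly containing both unions, and recall that all nonempty clopen sets are homeomorphic. In $\R^d$ with $d\geq2$, shrink all cubes radially to tiny concentric cubes of one size. Slide those of the first list onto those of the second along polygonal arcs, which is possible because finite sets do not disconnect $D$. Then undo the shrinking of the second list.
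\end{proof}

\subsection{Tilings}
A \textbf{grid} in $\R^d$ is a translate of the family of closed dyadic cubes of side at most $1$. In $\Can$ the only grid is the family of all cubes. A grid is \textbf{generic} for a closed set $F$ if each of its cubes that meets $F$ has interior meeting $F$. Passing to subcubes, we see that then
\begin{equation}\label{eq:generic}
F\cap W=\Cl(F\cap\Int W)\quad\text{for every cube $W$ of the grid.}
\end{equation}

\begin{lemma}
Given finitely many closed sets, some grid is generic for all of them.
\end{lemma}

\begin{proof}
This is trivial in $\Can$. In $\R^d$, for a dyadic cube $W$, the set of $w$ such that $W+w$ meets $F$ is the closed set $\{x-y\mid x\in F,\ y\in W\}$. The set of $w$ such that $\Int W+w$ meets $F$ is an open dense subset of it. So the bad translations form a meager set.
\end{proof}

Given a grid, an open set $\Omega$, and an open cover $\U$ of $\Omega$, consider the maximal cubes $W\subseteq\Omega$ of the grid which lie in a member of $\U$ and satisfy $\diam W\leq\dist(W,\neg\Omega)$. They have disjoint interiors, cover $\Omega$, and form a locally finite family in $\Omega$. We call them the \textbf{tiles} of a \textbf{tiling of $\Omega$ subordinate to $\U$}. Any moves in the interiors of the tiles glue to a $\U$-small move in $\Omega$.

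\section{Topological properties of $\T$-regular sets}\label{sec:necessary}

Conditions (a)--(d) are invariant under homeomorphisms of $M$. To prove their necessity we may therefore assume, throughout this section, that $X=\Phi(X)$. The functions
\[
f_k(x)=\mu(Q(x,2^{-k})\setminus X)/v(2^{-k})
\]
are continuous, and $x\in X$ if and only if $f_k(x)\to0$. This gives (a). For $k\geq1$,
\begin{equation}\label{eq:compare}
|x-y|\leq2^{-k}\ \Rightarrow\ f_k(x)\leq\kappa f_{k-1}(y).
\end{equation}
An open set in which $\neg X$ is null is contained in $X$. This gives (b), and by the Density Theorem it also gives:
\begin{equation}\label{eq:darkpoint}
\text{every open set meeting $\neg X$ contains a point $y$ with $f_k(y)\to1$.}
\end{equation}

\begin{proposition}
$X$ satisfies {\upshape(c)}.
\end{proposition}

\begin{proof}
The closed sets
\[
E_n=\{x\notin\Int X\mid\forall k\geq n\ f_k(x)\leq\kappa^{-4}\}
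\]
cover $X\setminus\Int X$. Let $D$ be a domain meeting $E_n$. It meets $\neg X$, so (T1) follows from~\eqref{eq:darkpoint}. In particular $E_n$ is nowhere dense.

Let $D'$ be a component of $D\setminus E_n$. There is $z\in D\cap E_n\cap\Cl D'$: in $\R^d$ because $D$ is connected, and in $\Can$ because $E_n$ is nowhere dense. Take $y\in D'$, let $x$ be a point of $E_n$ nearest to $y$, let $t=|x-y|$, and let $2^{-k-1}<2t\leq2^{-k}$. If $y$ is close enough to $z$, then $k\geq n$ and $Q(y,t/2)\subseteq D'\cap Q(x,2^{-k})$. Were $D'$ disjoint from $X$, we would have $f_k(x)\geq v(t/2)/v(2^{-k})\geq\kappa^{-3}$, against $x\in E_n$. So (T2) holds.
\end{proof}

For $0<\delta<1$, $n\in\omega$, and $O$ open, let
\[
S(\delta,n,O)=\{x\in X\cap O\mid\textstyle\sup_{k\geq n}f_k(x)<\delta\}.
\]

\begin{lemma}\label{lem:meager}
If $O\cap\Int X=\emptyset$ and $S=S(\delta,n,O)$, then $X\cap\Cl S$ is meager in $\Cl S$.
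\end{lemma}

\begin{proof}
Let $\eta=\delta/(2C_0\kappa)$. The open sets $G_l=\{z\mid\exists k\geq l\ f_k(z)>\eta/(2\kappa)\}$ have no common point in $X$. So it is enough to show that, for every $l$, every open neighborhood $O'\subseteq O$ of a point $x\in S$ meets $S\cap G_l$.

Choose $m>n$ with $f_k(x)<\eta$ for all $k\geq m$. Choose $m'>\max\{m,l\}$ so that $Q(x,2^{-m'+1})\subseteq O'$, and $f_k<\delta$ on this cube for $n\leq k\leq m$. Since $x\notin\Int X$, by~\eqref{eq:darkpoint} there is $y$ with $f_k(y)\to1$, so close to $x$ that $|x-y|\leq2^{-m'}$ and $f_k(y)<\eta$ for $m\leq k\leq m'$. Let $j>m'$ be least with $f_j(y)\geq\eta$.

Every $x'\in Q(y,2^{-j})$ lies in $O'$ and has $f_k(x')<\delta$ for $n\leq k\leq m$. By~\eqref{eq:compare}, it also satisfies
\[
f_k(x')<\kappa\eta\leq\delta/2\quad(m<k\leq j),\qquad f_{j-1}(x')\geq\eta/\kappa .
\]
In particular $x'\in G_l$. For $k>j$ we have $Q(x',2^{-k})\subseteq Q(y,2^{-j+1})$, and the set $B=Q(y,2^{-j+1})\setminus X$ has measure less than $\kappa\eta\,v(2^{-j})$. By~\eqref{eq:HL}, the points $x'\in Q(y,2^{-j})$ with $\sup_{k>j}f_k(x')>\delta/2$ form a set of measure less than $v(2^{-j})$. Thus $\sup_{k\geq n}f_k(x')<\delta$ on a subset of $Q(y,2^{-j})$ of positive measure. Almost every such $x'$ belongs to $X$, hence to $S$.
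\end{proof}

\begin{proposition}
$X$ satisfies {\upshape(d)}.
\end{proposition}

\begin{proof}
Suppose that $X\cap O$ is nonempty, has empty interior, and equals $\bigcup_{i\geq1}G_i$ with each $G_i$ a $\mathbf G_\delta$ set. We construct nonempty sets $S_i=S(2^{-i},n_i,O_i)$, with $O_i$ bounded and $\Cl O_i\subseteq O$, such that
\[
S_{i+1}\subseteq S_i\quad\text{and}\quad G_i\cap\Cl S_{i+1}=\emptyset .
\]
To start, take $O_1$ around a point of $X\cap O$, and $n_1$ large.

By Lemma~\ref{lem:meager}, $G_i\cap\Cl S_i$ is a meager $\mathbf G_\delta$ subset of the compact space $\Cl S_i$, so it is nowhere dense there. Choose $x\in S_i$ outside its closure, and $n_{i+1}>n_i$ with $\sup_{k\geq n_{i+1}}f_k(x)<2^{-i-1}$. Let $O_{i+1}\subseteq O_i$ be an open neighborhood of $x$ whose closure misses $G_i\cap\Cl S_i$, and on which $f_k<2^{-i}$ for $n_i\leq k<n_{i+1}$. Then $x\in S_{i+1}\subseteq S_i$, as required.

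By compactness there is $z\in\bigcap_i\Cl S_i$. It lies in $O$, and $f_k(z)\leq2^{-i}$ for all $k\geq n_i$. Hence $z\in X\cap O$, although $z$ belongs to no $G_i$.
\end{proof}

\section{Building blocks}\label{sec:blocks}

In this section and the next, $X$ satisfies (a)--(d), and \emph{thin} means thin for $X$. To \textbf{perform} a move is to replace $X$, and the thin sets under consideration, by their images. Cubes, tilings, and the measure stay where they are. Conditions (a)--(d) and thinness are preserved.

\begin{definition}
A closed set $Z$ is \textbf{settled} if
\begin{enumerate}[label=(S\arabic*)]
\item $Z\cap X$ has density $1$ at every point of $(Z\cap X)\setminus\Int X$;
\item $Z\setminus X$ has positive upper density at each of its points;
\item if $\Int X$ is dense in $X$ then $(Z\cap X)\setminus\Int X$ is null, and if $\Int\neg X$ is dense in $\neg X$ then $(Z\cap\Cl X)\setminus X$ is null.
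\end{enumerate}
A \textbf{dark block} is a settled Cantor set disjoint from $X$.
\end{definition}

If $Z$ is settled then $Z\cap X=Z\cap\Phi(X)$, and $Z$ remains settled after any move that fixes it pointwise. A countable union of settled sets is settled, provided it is closed. Condition (S3) is needed only for Theorem~\ref{th:open}.

\begin{lemma}\label{lem:size}
Let $O$ be open. If $O$ meets $X$, then $O\cap X$ is infinite. If $O$ meets $\neg X$, then $O\setminus X$ contains a Cantor set.
\end{lemma}

\begin{proof}
The first claim follows from (d). The set $P=\Cl\neg X=\neg\Int X$ is perfect by (b), and by (T1) every thin set is a nowhere dense subset of $P$. By (c), $\neg X$ is comeager in $P$, and the second claim follows.
\end{proof}

\subsection{Schemes}
Let $T$ be a finitely branching tree on $\omega$ in which every node has at least two immediate successors. A \textbf{scheme} on $T$ in a cube $Q$ is a family of cubes $(P_s)_{s\in T}$ with $P_\emptyset=Q$ such that, for each $s$, the cubes $P_{s\conc i}$ are pairwise disjoint, lie in $\Int P_s$, do not cover $P_s$, and have at most half its diameter. If $M=\R$ they must be numbered from left to right. The scheme determines an embedding $\pi_P\colon[T]\to\Int Q$, where $\{\pi_P(y)\}=\bigcap_nP_{y\restriction n}$.

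\begin{lemma}\label{lem:scheme}
If $(P_s)$ and $(Q_s)$ are schemes on $T$ in $Q$, there is a move $\psi$ in $\Int Q$ with $\psi\circ\pi_P=\pi_Q$.
\end{lemma}

\begin{proof}
Let $\sigma_s\colon P_s\to Q_s$ be the canonical similarity. By Lemma~\ref{lem:move} there is a homeomorphism $\varphi_s\colon P_s\to Q_s$ which agrees with $\sigma_s$ on $\Fr P_s$ and with $\sigma_{s\conc i}$ on each $P_{s\conc i}$. Let $\psi$ be the identity outside $Q$, equal to $\varphi_s$ on $P_s\setminus\bigcup_iP_{s\conc i}$, and equal to $\pi_Q\circ\pi_P^{-1}$ on the remaining points. The pieces agree along the frontiers, $\psi(P_s)=Q_s$ for all $s$, and the diameters tend to $0$. So $\psi$ is a homeomorphism.
\end{proof}

\subsection{Settled sets of large measure}

\begin{proposition}\label{prop:block}
Let $Q$ be a cube and $0<\varepsilon<1$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item If $\Int Q$ meets $\neg X$, then after a move in $\Int Q$ there is a dark block $K\subseteq\Int Q$ with $\mu(K)\geq(1-\varepsilon)\mu(Q)$.
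\item If $\Int Q$ meets $X$, then after a move in $\Int Q$ there is a settled compact set $L\subseteq\Int Q$ with $\mu(L\cap X)\geq(1-\varepsilon)\mu(Q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a tree $T$ and a scheme $(Q_s)$ in $Q$ with $\sum_i\mu(Q_{s\conc i})\geq(1-\varepsilon2^{-\lh(s)-1})\mu(Q_s)$ for all $s$. The range $K$ of $\pi_Q$ is a Cantor set, and $\mu(K\cap Q_s)\geq(1-\varepsilon)\mu(Q_s)$ for all $s$. Hence $K$ has positive upper density at each of its points.

Given any Cantor set $C\subseteq\Int Q$, there is a scheme $(P_s)$ on $T$ in $Q$ whose cubes other than $Q$ are centered at points of $C$. By Lemma~\ref{lem:scheme}, some move in $\Int Q$ carries a subset of $C$ onto $K$.

For (i), take $C$ inside $\Int\neg X$ if this set meets $\Int Q$, and otherwise inside $\neg X$, by Lemma~\ref{lem:size}. After the move $K$ is a dark block. For (ii), if $\Int Q$ meets $\Int X$, take $C$ inside $\Int X$ and let $L=K$.

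It remains to prove (ii) when $X\cap\Int Q$ has empty interior. By (d) this set is not $\bSigma^0_3$. We first arrange that
\begin{equation}\label{eq:trace}
X\cap K=\Phi(K).
\end{equation}
Let $A=\pi_Q^{-1}(\Phi(K))$, a $\bPi^0_3$ subset of ${}^\omega\omega$. Add to $\omega$ two new letters $\alpha,\beta$, called blanks. Let $A^*$ consist of the infinite words which are eventually equal to $\alpha$, and of those which give an element of $A$ when all blanks are deleted. Then $A^*\in\bPi^0_3$, so by Lemma~\ref{lem:wadge} it equals $\theta^{-1}(X)$ for a continuous map $\theta$ into $\Int Q$.

We construct a scheme $(P_s)$ on $T$ in $Q$, and finite words $u_s$ increasing with $s$, such that deleting the blanks from $u_s$ gives $s$, and $\theta$ maps all extensions of $u_s$ into $\Int P_s$. Let $u_\emptyset=\emptyset$. Given $u_s$, the continuous map $z\mapsto\theta(u_s\conc z)$ on ${}^\omega\{\alpha,\beta\}$ has infinite range, because the preimage of $X$ under it is not clopen. So we can choose distinct values $\theta(u_s\conc z_i)$, one for each $s\conc i\in T$, in increasing order if $M=\R$. Let $P_{s\conc i}$ be a sufficiently small cube centered at the $i$-th value, and let $u_{s\conc i}=u_s\conc(z_i\restriction k)\conc i$ with $k$ sufficiently large.

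For $y\in[T]$ we have $\pi_P(y)=\theta(\bigcup_nu_{y\restriction n})$, so $\pi_P(y)\in X$ if and only if $y\in A$. As $\Phi(K)\subseteq K$, the move of Lemma~\ref{lem:scheme} gives~\eqref{eq:trace}.

Now fix a tiling of $\Int Q\setminus K$, and $\tau>0$ with $2\tau<\dist(K,\neg\Int Q)$. The interior of every tile meets $\neg X$. By (i), we place in every tile $W$ with $\dist(W,K)\leq\tau$ a dark block of measure at least $\mu(W)/2$. Let $L$ be the union of $K$ and these blocks. It is a compact subset of $\Int Q$.

By~\eqref{eq:trace}, $K\setminus X$ is null. This gives (S1) and the measure estimate. It also gives (S3), since in the present case $\Int X$ is not dense in $X$. For (S2), let $x\in K\setminus X$. There is $\eta>0$ such that $\mu(Q(x,t)\setminus K)\geq\eta v(t)$ for arbitrarily small $t$. Every tile meeting $Q(x,t)$ lies in $Q(x,2t)$. So for such $t<\tau$ the dark blocks occupy measure at least $\eta v(t)/2$ in $Q(x,2t)$.
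\end{proof}

\begin{corollary}\label{cor:fill}
Let $O$ be a bounded open set, let $O'$ be the union of its components that meet $X$, and let $\varepsilon>0$. After a move in $O'$ there is a settled compact set $L\subseteq O'$ with $\mu(O'\setminus(L\cap X))<\varepsilon$.
\end{corollary}

\begin{proof}
Choose finitely many disjoint cubes in $O'$ which cover no component, but cover $O'$ up to measure less than $\varepsilon/2$. By Lemmas~\ref{lem:size} and~\ref{lem:move}, after a move in $O'$ the interior of each of them meets $X$. Apply Proposition~\ref{prop:block}(ii) in each.
\end{proof}

\section{Settling a thin set}\label{sec:thin}

Let $E$ be thin. We first place dark blocks near $E$, large enough to be noticed from the points of $E\setminus X$ but not from those of $E\cap X$. Then we fill nearly all the remaining room near $E$ with points of $X$.

\subsection{Placing the dark blocks}
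Call a cube $J$ \textbf{good} if $\Int J$ meets $\neg X$ and, in case $M=\R$, both endpoints of $J$ belong to $X$.

\begin{lemma}\label{lem:good}
If the interior of a cube $Q$ meets $E$, there are cubes $J\subsetneq P\subseteq\Int Q\setminus E$ with $J$ good and $J\subseteq\Int P$.
\end{lemma}

\begin{proof}
Unless $M=\R$, take small cubes around a point given by (T1). Let $M=\R$ and $e\in E\cap\Int Q$. By (T1), $\neg(X\cup E)$ accumulates to $e$, say from the right. By (T2) there is $x_0\in X\cap\Int Q$ with $x_0>e$. Choose $p\in(e,x_0)\setminus(X\cup E)$, and let $(u,w)$ be its component in $\Int Q\setminus E$. Condition (T2) for the domain $\Int Q\cap(-\infty,p)$ shows that $(u,p)$ meets $X$. If $w\in\Int Q$, then likewise $(p,w)$ meets $X$; otherwise $x_0\in(p,w)$. This gives $J$, and $P$ is a slight enlargement of it.
\end{proof}

\begin{proposition}\label{prop:dark}
Let $\Omega$ be open and let $\U$ be an open cover of $\Omega$. After a $\U$-small move in $\Omega$ there are a family $\J$ of pairwise disjoint good cubes in $\Omega\setminus E$, locally finite in $\Omega\setminus E$, and dark blocks $K_J\subseteq\Int J$ for $J\in\J$, such that
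\begin{enumerate}[label={\upshape(\roman*)}]
\item $E\cap\Omega$ is null;
\item $\bigcup\J$ has density $0$ at every point of $E\cap\Omega\cap X$;
\item $Y=\bigcup_JK_J$ has positive upper density at every point of $(E\cap\Omega)\setminus X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a tiling of $\Omega$ subordinate to $\U$, from a grid generic for $E$. The finitely many tiles containing a point of $\Omega$ cover a neighborhood of it. So it is enough to work in one tile $W$ meeting $E$, with a move in $\Int W$, and to prove (i)--(iii) for $F=E\cap W$ and the cubes constructed in $W$. By~\eqref{eq:generic}, $F=\Cl(E\cap\Int W)$, and this stays true after moves in $\Int W$. Let $g_m$ be given by Lemma~\ref{lem:gauge} for the initial position of $X$.

The construction has steps $m=1,2,\dots$. Each step reserves finitely many cubes disjoint from $E$, which all later steps fix pointwise. Let $H_m$ be the composition of the moves performed before step $m$, and let $r_0=1$. Step $m$ has three parts.

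\emph{Choosing the scale.} Choose $0<\rho_m\leq r_{m-1}/10$ such that $2\rho_m$ is less than the distance from $F$ to the cubes reserved so far, and such that for $y,y'\in W$ with $|y-y'|\leq4\rho_m$
\begin{equation}\label{eq:modulus}
|H_m^{-1}(y)-H_m^{-1}(y')|\leq2^{-m},\qquad
|g_m(H_m^{-1}(y))-g_m(H_m^{-1}(y'))|\leq1/m .
\end{equation}

\emph{Squeezing.} Divide $W$ into grid cubes of diameter at most $\rho_m$. In the interior of each one that meets $F$, choose finitely many disjoint cubes which do not cover it but take up nearly all its measure. As $E$ is nowhere dense, by Lemma~\ref{lem:move} a move in that interior makes them disjoint from $E$. In this way we obtain $\mu(F)<2^{-m}v(\rho_m)$. Choose a power $r_m$ of $1/2$, with $r_m\leq\rho_m/10$ and $2r_m<\diam W$, so small that the closed $3r_m$-neighborhood $N_m$ of the present $F$ satisfies
\begin{equation}\label{eq:small}
\mu(N_m)<2^{-m}v(\rho_m).
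\end{equation}

\emph{Reserving.} Take a maximal family of pairwise disjoint cubes $Q(c,r_m)\subseteq\Int W$ whose interiors meet $F$. It is finite. Each point of $F\cap\Int W$ is interior to some cube of radius $r_m$ contained in $\Int W$. So by maximality it is within $3r_m$ of one of the centers $c$, and by closure so is each point of $F$. For each center put
\[
\gamma_c=g_m(H_m^{-1}(c)),\qquad R_c=Q(c,r_m/2),\qquad J_c=Q(c,\gamma_cr_m/4).
\]
By Lemma~\ref{lem:good} and two applications of Lemma~\ref{lem:move}, after a move in $\Int Q(c,r_m)$ the cube $R_c$ misses $E$ and $J_c$ is good. By Proposition~\ref{prop:block}(i), place in $\Int J_c$ a dark block of measure at least $\mu(J_c)/2$. Reserve $R_c$.

Step $m$ acts within distance $2\rho_m$ of the position that $F$ had at its beginning, so it avoids the cubes reserved earlier. In particular all the $R_c$ are pairwise disjoint. Steps $m,m+1,\dots$ together displace points by at most $2\rho_m$. The moves that follow the squeezing of step $m$ displace them by at most $2r_m+2\rho_{m+1}\leq3r_m$. By~\eqref{eq:modulus} and~\eqref{eq:limit}, the $H_m$ converge to a move $H$ in $\Int W$.

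From now on $X$, $E$, $F$ denote the final positions. Let $\J$ consist of all the $J_c$. The set $F$ misses every $R_c$, and for every $m$ each point of $F$ is within $6r_m$ of a center of step $m$. The cubes of step $m$ lie within $5r_m$ of $F$, so $\J$ is locally finite off $E$. Also $F\subseteq N_m$ for all $m$, so (i) follows from~\eqref{eq:small}.

For (ii), let $x=H(a)\in F\cap X$, so that $g_m(a)\to0$. Suppose that a cube $J_c$ of step $m$ meets $Q(x,t)$. Since $x\notin R_c$, we have $t>r_m/4$. Therefore $|x-c|\leq2t$, $R_c\subseteq Q(x,4t)$, and $m\geq m(t)$, where $m(t)$ is the least $m\geq1$ with $r_m<4t$. If $t\leq\rho_m$, then $|H_m(a)-c|\leq4\rho_m$, and by~\eqref{eq:modulus}
\[
\mu(J_c)\leq\gamma_c\,\mu(R_c)\leq(g_m(a)+1/m)\,\mu(R_c).
\]
If $t>\rho_m$, all cubes of step $m$ together have measure at most $\mu(N_m)\leq2^{-m}v(t)$. Since the $R_c$ are disjoint,
\[
\mu\bigl(Q(x,t)\cap\textstyle\bigcup\J\bigr)\leq
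v(4t)\displaystyle\sup_{m\geq m(t)}\bigl(g_m(a)+1/m\bigr)+v(t)\sum_{m\geq m(t)}2^{-m}.
\]
As $t\to0$ we have $m(t)\to\infty$, so this is $o(v(t))$.

For (iii), let $x=H(a)\in F\setminus X$. There is $\eta>0$ with $g_m(a)\geq2\eta$ for infinitely many $m$. For such an $m\geq1/\eta$, choose a center $c$ of step $m$ with $|x-c|\leq6r_m$. Then $|H_m(a)-c|\leq4\rho_m$, so $\gamma_c\geq\eta$. Thus $Q(x,7r_m)$ contains a dark block of measure at least $v(\eta r_m/4)/2$. This is at least a fixed positive multiple of $v(7r_m)$.
\end{proof}

\subsection{Filling the remaining room}
The cubes of a tiling of $\neg E$ need not meet $X$. The next lemma groups them into small domains which do.

\begin{lemma}\label{lem:cluster}
Let $W$ be a cube meeting $E$, in a grid which is generic for $E$ and for $\Cl X$. There are pairwise disjoint domains $D_j\subseteq\Int W$, $j\in\omega$, each meeting $X$ and at positive distance from $E$, such that $\diam D_j\to0$, the family is locally finite in $W\setminus E$, and it covers almost all of $W\setminus E$.
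\end{lemma}

\begin{proof}
A grid cube $V\subseteq W$ has \emph{generation} $n$ if $\diam V=2^{-n}\diam W$. Let $\V$ be the family of maximal grid subcubes of $W$ that miss $E$. Its members have disjoint interiors, cover $W\setminus E$, and are locally finite there. Two of them are \emph{adjacent} if their intersection has dimension $d-1$; in $\Can$ any two are declared adjacent. If a finite subfamily is connected under adjacency, the interior of its union is a domain. Call $V\in\V$ \emph{marked} if it meets $X$. By genericity its interior then meets $X$.

Suppose a grid cube $P\subseteq W$ meets $E$ and contains $V\in\V$. We claim that $V$ is joined to a marked cube by a chain of adjacent members of $\V$ contained in $P$. By genericity $\Int P$ meets $E$. By (T2), the component of $\Int P\setminus E$ containing $\Int V$ meets $X$, and hence contains the interior of a marked $V'\subseteq P$. In $\Can$ this proves the claim. In $\R^d$, join $\Int V$ to $\Int V'$ inside that component by a polygonal path avoiding the faces of dimension less than $d-1$ of the members of $\V$, and list the cubes it crosses.

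Every proper ancestor in $W$ of a member of $\V$ meets $E$. So we can choose $0=m_0<m_1<m_2<\cdots$ with the following property: each $V\in\V$ of generation in $(m_i,m_{i+1}]$ is joined to a marked cube by a chain which lies in its ancestor of generation $m_i$ and uses only generations in $(m_i,m_{i+2}]$.

Consider the finite graph on the members of $\V$ of generation in $(m_i,m_{i+2}]$, where edges join adjacent cubes having the same ancestor of generation $m_i$. Let $\mathcal C_i$ be the set of its connected components which contain a marked cube. Call the elements of $\mathcal C_i$ even or odd clusters, according to the parity of $i$. Every member of $\V$ lies in some cluster. The even clusters are pairwise disjoint, and so are the odd ones. A cluster in $\mathcal C_i$ has union of diameter at most $2^{-m_i}\diam W$, and it can share a cube only with clusters in $\mathcal C_{i-1}\cup\mathcal C_{i+1}$.

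Keep every odd cluster which shares no cube with an even one. From any other odd cluster delete the cubes belonging to even clusters. Each connected piece that remains is adjacent to a deleted cube; attach it to the even cluster of one such cube. This partitions $\V$ into finite connected families, each containing a marked cube. An enlarged cluster from $\mathcal C_i$, $i\geq1$, has union of diameter at most $3\cdot2^{-m_{i-1}}\diam W$. Let the $D_j$ be the interiors of the unions of these families.
\end{proof}

\begin{proposition}\label{prop:light}
Suppose that $Z$ is settled, and that the conclusion of Proposition~\ref{prop:dark} holds for $\Omega=\neg Z$. Let $\U$ be an open cover of $\Omega$. After a $\U$-small move in $\Omega$ there is a settled set containing $Z\cup E$.
\end{proposition}

\begin{proof}
Take a tiling of $\Omega$ subordinate to $\U$, from a grid generic for $E$ and $\Cl X$. In each tile $W$ meeting $E$ take the domains $D_j$ of Lemma~\ref{lem:cluster}. Each $D_j$ meets only finitely many members of $\J$, so $O_j=D_j\setminus Y$ is open.

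Every component of $O_j$ either meets $X$ or is contained in a member of $\J$. Indeed, if $M\neq\R$ then $O_j$ is a domain, and it meets $X$ because $Y\cap X=\emptyset$. If $M=\R$, a component other than $D_j$ itself has an endpoint in the interior of some $J\in\J$. Unless it is contained in $J$, it contains an endpoint of $J$, which is in $X$.

Let $t_j=\dist(D_j,E)>0$. By Corollary~\ref{cor:fill}, after a move in $O_j$ there is a settled compact set $L_j\subseteq O_j$ such that
\[
B_j=D_j\setminus\bigl((L_j\cap X)\cup\textstyle\bigcup\J\bigr)
\]
has measure at most $2^{-j}v(t_j)$. These moves glue, first in each tile and then over all tiles, to a $\U$-small move which fixes $Z\cup E\cup Y$ pointwise. For $x\in E\cap W$,
\[
\mu\bigl(Q(x,t)\cap\textstyle\bigcup_jB_j\bigr)\leq v(t)\displaystyle\sum_{j:\,t_j\leq t}2^{-j}=o(v(t))\qquad(t\to0).
\]

Let $L$ be the union of all the $L_j$ from all tiles. By the last estimate and Proposition~\ref{prop:dark}(i),(ii), the set $L\cap X$ has density $1$ at every point of $E\cap\Omega\cap X$. The set $Z\cup E\cup Y\cup L$ is closed, since the compact sets making up $Y$ and $L$ are locally finite in $\Omega\setminus E$. It is the union of countably many settled sets and the null set $E\cap\Omega$. At the points of $E\cap\Omega$ we have just checked (S1), and (S2) is Proposition~\ref{prop:dark}(iii).
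\end{proof}

\section{Proofs of Theorems~\ref{th:main} and~\ref{th:open}}\label{sec:proof}

The necessity of (a)--(d) was shown in Section~\ref{sec:necessary}. Assume that they hold. Let $E_0,E_1,\dots$ be thin sets, possibly empty, covering $X\setminus\Int X$, and let $0<\varepsilon\leq1$. We construct settled sets $\emptyset=Z_0\subseteq Z_1\subseteq\cdots$, performing three moves at each stage.

At stage $n$, first apply Propositions~\ref{prop:dark} and~\ref{prop:light} to $E_n$ and $\Omega=\neg Z_n$. After two moves this gives a settled set $Z_n'\supseteq Z_n\cup E_n$. Next take a tiling of $\neg Z_n'$ from a grid generic for $\Cl\neg X$. If a tile $W$ meets $\neg X$ then so does its interior, and by Proposition~\ref{prop:block}(i) we place in it a dark block of measure at least $\mu(W)/2$. This is the third move. The union $Z_{n+1}$ of $Z_n'$ and these blocks is closed, hence settled.

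List all the moves as $\psi_0,\psi_1,\dots$, and let $H_k=\psi_{k-1}\circ\dots\circ\psi_0$. Each $\psi_k$ is a move in $\neg Z$, where $Z$ is the last of the sets $Z_n,Z_n'$ constructed before it. We take it $\U$-small, and for a third move we take the tiling subordinate to $\U$, where $\U$ consists of the open sets $B\subseteq\neg Z$ with
\begin{equation}\label{eq:fine}
\diam B\leq\varepsilon2^{-k-1}\min\{1,\dist(B,Z)\},\qquad\diam H_k^{-1}(B)\leq2^{-k}.
\end{equation}
By~\eqref{eq:limit}, $h=\lim_kH_k$ is a homeomorphism, and it moves no point by more than $\varepsilon$.

Let $X^*$ be the image under $h$ of the original set $X$, and let $Z_\infty=\bigcup_nZ_n$. Once constructed, $Z_n$ is fixed pointwise by all later moves, so it is settled with respect to $X^*$. Moreover $X^*\setminus\Int X^*\subseteq Z_\infty$. Hence $X^*$ and $\Phi(X^*)$ agree on $X^*\cup Z_\infty$. The remaining points are handled by the following claim:
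\begin{equation}\label{eq:rest}
Z_\infty\setminus X^*\text{ has positive upper density at every }y\notin X^*\cup Z_\infty .
\end{equation}

Let $y=h(a)$ be such a point, and fix $n$. At no time does the image of $a$ belong to a settled set constructed so far, since it would then stay there. So, just before and just after the third move of stage $n$, it lies in a tile $W$ of that move which meets $\neg X$. This tile received a dark block $K\subseteq Z_{n+1}$. Fix $z\in K$. By~\eqref{eq:fine}, every later move satisfies $|\psi_k(u)-u|\leq2^{-k-1}|u-z|$ for all $u$. Therefore
\[
|y-z|\leq\diam W\cdot\prod_{k\geq0}(1+2^{-k-1})\leq3\diam W .
\]
Thus $K\subseteq Q(y,4\diam W)$, while $\mu(K)\geq\mu(W)/2\geq\kappa^{-3}v(4\diam W)/2$. As $n\to\infty$ the diameter of $W$ tends to $0$, and~\eqref{eq:rest} follows. So $X^*=\Phi(X^*)$, which proves Theorem~\ref{th:main}.

By~\eqref{eq:rest} and the Density Theorem, $\neg(X^*\cup Z_\infty)$ is null. So $\Fr X^*$ is contained in $Z_\infty$ up to a null set, and (i) and (ii) of Theorem~\ref{th:open} follow from (S3). For the last assertion, if $U$ is open then $U\subseteq\Phi(U)\subseteq\Cl U$, so $\Phi(U)$ has dense interior in itself. If $C$ is closed then $\neg C\subseteq\neg\Phi(C)\subseteq\Cl\neg C$, so the same holds for $\neg\Phi(C)$. \qed

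\section{Consequences and examples}\label{sec:consequences}

\subsection{Proof of Corollary~\ref{cor:wadge}}
Necessity is contained in Theorems~\ref{th:main} and~\ref{th:open}. Suppose that $X\in\bPi^0_3$ and both interiors are dense in the respective sets. Then (b) holds, (d) is vacuous, and $\Fr X$ is thin. So Theorems~\ref{th:main} and~\ref{th:open} apply.

Now let $A\subseteq\Can$ be $\bPi^0_3$. As in~\cite{AC13}, write $\overline x$ for the sequence obtained by doubling each entry of $x$. For each finite $s$ choose $a_{s,0},a_{s,1}\in\Nbhd_s$, with $a_{s,0}\in A$ if $\Nbhd_s$ meets $A$, and $a_{s,1}\notin A$ if $\Nbhd_s$ meets $\neg A$. Define $p\colon\Can\to\Can$ by $p(\overline x)=x$, and by $p=a_{s,i}$ on $\Nbhd_{\overline s\conc i\conc(1-i)}$. The map $p$ is continuous, so $X=p^{-1}(A)$ is Wadge equivalent to $A$. Points not of the form $\overline x$ are interior to $X$ or to $\neg X$. If $x\in A$, the sets $\Nbhd_{\overline{x\restriction n}\conc0\conc1}$ lie in $X$ and converge to $\overline x$; symmetrically if $x\notin A$. So both interiors are dense. \qed

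\subsection{Proof of Corollary~\ref{cor:Q}}
As $X$ has empty interior, (b) holds, and the thin sets are the closed nowhere dense subsets of $\Cl X$. So $X$ is regularizable exactly when it is $\bPi^0_3$, meager in itself, and has no nonempty relatively open $\bSigma^0_3$ subset. By van Engelen's theorem~\cite{vE85}, these properties characterize $\Q^\omega$ among the nonempty subspaces of $\Can$. \qed

\subsection{Proof of Corollary~\ref{cor:euclid}}
Identify $\Can$ with the middle-third set $C$ on the first axis of $\R^d$. Choose pairwise disjoint cubes centered on that axis, missing $C$, with diameters tending to $0$, which accumulate only to $C$ and do so from both sides at each of its points. Let $O$ be the union of their interiors, and let $X=O\cup A$. Then $\Int X=O$ is dense in $X$, the set $\Int\neg X$ is dense in $\neg X$, and $C$ is thin. So (a)--(d) hold, and Theorem~\ref{th:open} provides a homeomorphism making $X$ a $\T$-regular set with null frontier.

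For the last assertion take $A$ complete for the class in question. Then $X$ is hard for that class. It also belongs to it, since $C$ is closed and both $X\setminus C$ and $\neg X\setminus C$ are $\bSigma^0_2$. \qed

\subsection{Examples}

\begin{example}
An open subset of $M$ is regularizable if and only if its complement has no isolated points, since (a), (c), and (d) hold trivially.
\end{example}

\begin{example}
The set of reals which are normal in base $2$ is dense and meager, so it satisfies (b) and (c). It is $\bPi^0_3$-complete~\cite{KL94} and invariant under translation by dyadic rationals, so it satisfies (a) and (d). Hence some homeomorphism of $\R$ carries it onto a $\T$-regular set.
\end{example}

\begin{example}\label{xmp:independent}
In $\R$ each of the four conditions can fail while the other three hold. For (a), take the set $O\cup A$ above with $A\notin\bPi^0_3$. For (b), take $\R\setminus\{0\}$. For (c), take $[0,1]$. For (d), take $\Q$.
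\end{example}

\end{document}
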